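\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\title{A Polynomial Bound for the Chromatic Number of Visibility Graphs of Points Inside a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Take any simple polygon $P$ and any finite set $S$ of points in $P$, and suppose that no $\omega+1$ points of $S$ see each other. We prove that $S$ can be colored with $72\,\omega^4$ colors so that points of equal color are hidden from each other. Bounds that depend only on $\omega$ were previously known for points on the boundary of $P$, beginning with the work of Davies, Krawczyk, McCarty and Walczak. In the presence of $h$ holes or obstacles, $72(h+1)\,\omega^4$ colors suffice. Thus, the graphs of bounded obstacle number are polynomially $\chi$-bounded.
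\end{abstract}

\section{Introduction}

Two points of a closed polygon $P$ {\em see} each other if the segment between them is contained in $P$. In this way, every finite set $S\subset P$ defines a {\em visibility graph} $G(P,S)$. If $P$ is simple, a clique of this graph is a subset of $S$ whose convex hull lies in $P$. A proper coloring is a partition of $S$ into sets of mutually hidden points.

The chromatic number $\chi$ of a graph is at least its clique number $\omega$, and in general it can be arbitrarily large even for $\omega=2$. A class of graphs is called {\em $\chi$-bounded} if $\chi$ is bounded by a function of $\omega$ throughout the class, and {\em polynomially} $\chi$-bounded if this function can be chosen to be a polynomial.

K\'ara, P\'or and Wood~\cite{kpw} asked whether the graphs $G(P,S)$ are $\chi$-bounded when $S$ is the vertex set of a simple polygon $P$. Davies et al.~\cite{dkmw} proved $\chi\le 3\cdot 4^{\omega-1}$ for every set $S$ on the boundary of $P$, and a recent result of Wang~\cite{wang} lowers this to a cubic bound. Both results rest on the order in which the points appear along the boundary. For points in the interior of $P$ there is no such order, and we know of no earlier bound, not even for $\omega=2$. Here we settle the question for arbitrary point sets.

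\begin{theorem}\label{main-theo}
Let $S$ be a finite set of points in a simple polygon $P$. If $G(P,S)$ has clique number $\omega$, then its chromatic number is at most $72\,\omega^4$.
\end{theorem}

Once interior points are allowed, the result extends to scenes with several obstacles. Following Alpert et al.~\cite{akl}, a graph has {\em obstacle number} at most $h$ if its vertices can be placed in the plane, outside of $h$ simple polygons, so that two vertices are adjacent if and only if the segment between them avoids all of these polygons.

\begin{theorem}\label{holes-theo}
Let $G$ be a graph of obstacle number at most $h$, or the visibility graph of a finite point set in a polygon with $h$ holes. Then $\chi(G)\le 72(h+1)\,\omega(G)^4$.
\end{theorem}

The exponent of $h$ cannot be lowered, whatever function of $\omega$ is allowed; see Section~\ref{holes-sec}. Theorem~\ref{holes-theo} can also be read as a lower bound on obstacle numbers: they are unbounded in every class of graphs that is not $\chi$-bounded. By a result of Pawlik et al.~\cite{pawlik}, one such class consists of the triangle-free intersection graphs of line segments.

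\section{Related Work}

Kalai and Matou\v sek~\cite{km} proved that visibility regions in simple polygons have bounded VC-dimension. Their argument uses the fact that the boundary cannot reach a segment that is surrounded by lines of sight. Valtr~\cite{valtr} obtained the bound~23, and Gilbers and Klein~\cite{gk} reduced it to~14. The idea of Gilbers and Klein is to give up a few points, after which encircling arguments allow each visibility region to be replaced with a wedge. Our proof also relies on encircling arguments. Aiger and Har-Peled~\cite{ah} have since shown that the exact value is~6. A bound on the VC-dimension does not by itself limit the chromatic number, as graphs of large girth show.

The coloring results for boundary points are proved for {\em capped} graphs. These are ordered graphs in which, for $a<b<c<d$, the edges $ac$ and $bd$ force the edge $ad$. Davies et al.~\cite{dkmw} split the visibility graph of a set of boundary points into three capped graphs, and conjectured that capped graphs are polynomially $\chi$-bounded. The cubic bound of Wang~\cite{wang} confirms this conjecture. The capped property already fails for points above a terrain, ordered from left to right, because $b$ may lie above the segment $\overline{ac}$. Our proof does not use the results on capped graphs, and for boundary points it does not improve on~\cite{wang}. If sight is blocked by the points of $S$ themselves, rather than by a polygon, then no bound exists, as Pfender~\cite{pfender} has shown.

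The graphs of Theorem~\ref{main-theo} are also known as the graphs that have an outside-obstacle representation; see Koch et al.~\cite{kkr} and Chaplick et al.~\cite{clpw}. For general bounds on obstacle numbers we refer to Balko et al.~\cite{bcv,bcg}.

Three further ingredients of our proof are borrowed. The partition in Section~\ref{window-sec} is due to Suri~\cite{suri}. Separating its left from its right windows is a device known from conflict-free guarding~\cite{bgmtw}, and~\cite{dkmw} contains a combinatorial counterpart. Labeling segments by the lengths of convex chains goes back to Erd\H os and Szekeres~\cite{es}. Finally, breadth-first levels have been a standard tool for bounding chromatic numbers since the work of Gy\'arf\'as~\cite{gyarfas}.

\section{Proof Technique}\label{technique-sec}

We say that a point is {\em left of} $ab$ if it lies in the open half-plane to the left of the line directed from $a$ to $b$. The term {\em right of} is defined in the same way. All our visibility arguments are instances of the following encircling principle.

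\begin{lemma}\label{circle-lem}
Let $P$ be a simple polygon.
\begin{enumerate}
\item[(i)] A convex polygon whose boundary lies in $P$ is contained in $P$.
\item[(ii)] If $x$ and $y$ are joined by two paths in $P$, one in each closed half-plane bounded by the line through $x$ and $y$, then $x$ sees $y$.
\item[(iii)] Let $B$ be an edge of $P$, and let $s\subset P$ be a segment. Suppose that points $z_1,z_2\in s$ see points $\beta_1,\beta_2\in B$, respectively, that lie strictly on opposite sides of the line through $s$. Then this line meets the relative interior of $B$ in a point that sees all of $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed curve in $P$ has winding number zero about every point outside $P$. This gives~(i). In~(ii), consider a point of $\overline{xy}$ that lies on neither path. Each path sweeps an angle of $\pi$ about it, and the closed curve formed by the two paths winds about it once. So the point belongs to $P$. In~(iii), the line meets $B$ in a point $m$ between $\beta_1$ and $\beta_2$. We apply~(ii) to the paths $z_1-\beta_1-m$ and $z_1-z_2-\beta_2-m$, and find that $m$ sees $z_1$, hence all of $s$.
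\end{proof}

As in~\cite{gk}, we can pass to general position. We enlarge $P$ slightly, so that $S$ and all edges of $G(P,S)$ lie in its interior, while every blocked segment still contains an exterior point. Now small movements of the points of $S$ do not change the graph. In Section~\ref{window-sec} we cut $P$ along finitely many chords that do not depend on $S$. We count their endpoints as vertices, and assume the following.
\begin{quote}
(GP) The points of $S$ are interior points. Among the points of $S$ and the vertices, no three are collinear unless all three are vertices.
\end{quote}
In particular, a segment in $P$ whose line contains two points of $S$ can meet the boundary only in its endpoints. The same holds in each subpolygon cut off by one of the chords.

The proof of Theorem~\ref{main-theo} runs as follows. In Section~\ref{window-sec} we reduce the problem, at the cost of a factor of~3, to points that all see one edge of the polygon. In Section~\ref{base-sec} we direct the visibility segments between such points, and show that a directed path which always turns left is a clique. If there were no right turns, $\omega$ colors would be enough.

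So we give up $O(\omega^3)$ segments per point in order to destroy all right turns, and take care of these segments by a greedy coloring. They are selected in Section~\ref{turn-sec}. There we sort the right turns into $O(\omega^2)$ types. For each type, the view of every point is restricted to a wedge, and a breadth-first search through these wedges decides which of the two segments of a right turn is given up.

\section{Points in different regions}\label{window-sec}

We recall the window partition~\cite{ghlst,suri}. Let $B$ be an edge of a simple polygon $Q$. Consider the points that see a relatively interior point of $B$ through the interior of $Q$. The closure of this set is a simple polygon, which we call the {\em region} of $(Q,B)$. The rest of $Q$ consists of {\em pockets}, each of which is cut off by one chord, its {\em window}. Every window is part of a segment in $Q$ that starts on $B$. We direct this segment away from $B$, and speak of a {\em left} or a {\em right} window, according to the side on which the pocket is attached.

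Starting with $P$ and any of its edges, and continuing with each pocket and its window, we obtain a partition of $P$ into finitely many regions that form a rooted tree. We give class~$0$ to the root. If a region has class $k$, then its children behind left windows get class $k+1$, and those behind right windows get class $k+2$, modulo~3.

\begin{lemma}\label{window-lem}
If $p,q\in S$ lie in different regions of the same class, then $p$ does not see $q$.
\end{lemma}
\begin{proof}
Suppose that $p$ sees $q$. Let $R$, the region of $(Q,B)$, be the lowest common ancestor of their regions. A segment cannot cross a window twice, so $\overline{pq}\subset Q$. If $\overline{pq}$ enters a pocket of $R$, then its endpoint in this pocket sees the window, and belongs to a child of $R$. Since the children differ from $R$ in class, $p$ and $q$ lie in two children of $R$ whose windows are of the same kind, say left.

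Let $\overline{pq}$ cross these windows at $z_1$ and $z_2$, in this order, and let $\beta_1,\beta_2\in B$ be the starting points of the segments that contain the windows. Then $z_2$ is right of $\beta_1z_1$, and $z_1$ is right of $\beta_2z_2$. Equivalently, $\beta_1$ is right of $z_1z_2$ and $\beta_2$ is left of it. By Lemma~\ref{circle-lem}~(iii) and (GP), point $p$ belongs to $R$, a contradiction.
\end{proof}

Two points in the region of $(Q,B)$ see each other in $P$ if and only if they do so in $Q$. If we use one palette for each of the three classes, Theorem~\ref{main-theo} therefore follows from Lemma~\ref{base-lem} below.

\section{Points that see a common edge}\label{base-sec}

This section and the next one are devoted to the following statement.

\begin{lemma}\label{base-lem}
Let $B$ be a horizontal edge of a simple polygon $P$, with the interior of $P$ on its lower side. Let $S$ satisfy (GP), and suppose that every point of $S$ lies strictly below the line through $B$ and sees a point of $B$. If $G(P,S)$ has no clique of more than $\omega$ points, then it can be colored with $24\,\omega^4$ colors.
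\end{lemma}

We may assume $\omega\ge2$. Let $z\in P$ lie strictly below the line through $B$. A {\em rope} of $z$ is a segment in $P$ that leads from $z$ to $B$, and it is directed towards $B$. Every final part of a rope is again a rope. By Lemma~\ref{circle-lem}~(i), the ropes of $z$, if there are any, fill a possibly degenerate triangle $T(z)\subset P$.

The leftmost and the rightmost rope of a point $p\in S$ each contain a vertex of $P$, since otherwise they could be rotated further. So, by (GP), their lines contain no second point of $S$. For each $p\in S$ we fix a rope $\rho_p$ whose line contains no second point of $S$.

An edge of $G(P,S)$ is called {\em steep} if one endpoint lies on a rope of the other. We {\em charge} it to its lower endpoint $p$. As $T(p)$ is convex, each point is charged for at most $\omega-1$ steep edges.

\begin{claim}\label{side-claim}
If the edge $\overline{pq}$ is not steep, then all ropes of all points of $\overline{pq}$ leave the line through $p$ and $q$ to the same side.
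\end{claim}
\begin{proof}
A rope along this line would make the edge steep. Two ropes on opposite sides would yield a rope along the line, by Lemma~\ref{circle-lem}~(iii).
\end{proof}

We direct every edge that is not steep so that these ropes are on its left, and call it an {\em arc} $p\to q$. Then $q$ is right of $\rho_p$, and $p$ is left of $\rho_q$. Reflecting the plane in a vertical line reverses all arcs. This is the symmetry to which we appeal below.

\begin{definition}
(i) A point of $S$ {\em floats} on the arc $p\to q$ if it is left of $pq$, right of $\rho_p$, and left of $\rho_q$.\\
(ii) The arc $p\to q'$ is {\em higher} than $p\to q$ if $q'$ is left of $pq$. The arc $o'\to p$ is {\em higher} than $o\to p$ if $o'$ is left of $op$.
\end{definition}

Let $\alpha_p(q)\in(0,\pi)$ denote the angle at $p$ between $\overline{pq}$ and $\rho_p$. In both parts of~(ii), the higher arc is the one with the smaller angle $\alpha_p$. A path $o\to p\to q$ turns left if $\alpha_p(o)+\alpha_p(q)<\pi$, and it turns right otherwise. Thus, a left turn at $p$ remains a left turn when either arc is replaced with a higher one at $p$.

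\begin{claim}\label{float-claim}
At most $\omega-2$ points float on an arc $p\to q$.
\end{claim}
\begin{proof}
If $\rho_p$ and $\rho_q$ meet, then the floating points lie in the triangle that these ropes form with $\overline{pq}$. Otherwise neither rope meets the line through the other, because both lie left of $pq$ and end on $B$. Then $\overline{pq}$, the two ropes, and a piece of $B$ bound a convex quadrilateral that contains the floating points. In either case, Lemma~\ref{circle-lem}~(i) shows that these points form a clique together with $p$ and $q$.
\end{proof}

The next claim is our means of producing new arcs.

\begin{claim}\label{short-claim}
Let $m\ne z$ be a point on an arc $z\to y$, and let $u\in S$ be a point left of $zy$ that sees $m$. Suppose that no point of $\overline{mu}$ has a rope leaving to the right of $mu$. Then $z\to u$ is an arc, and it is higher than $z\to y$.
\end{claim}
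\begin{proof}
Consider the closed triangle $(z,m,u)$. It lies strictly below the line through $B$. A rope of $z$ that started into this triangle would leave it through $\overline{mu}$ and continue to the right of $mu$, which is excluded. A rope of $u$ that started into the triangle would leave it through $\overline{zm}$ and continue to the right of $zy$, contrary to Claim~\ref{side-claim}.

The ropes of $z$ are left of $zm$, and those of $u$ are not right of $mu$. Since they do not start into the triangle, all of them leave to the left of $zu$. Hence $\rho_z$, a piece of $B$, and $\rho_u$ form a path on the left side of $zu$, while $z-m-u$ is a path on its right side. By Lemma~\ref{circle-lem}~(ii), $z$ sees $u$. No rope of $z$ runs along the line through $z$ and $u$, so this edge is not steep. It is directed from $z$ to $u$, and it is higher than $z\to y$ by the choice of $u$.
\end{proof}

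By Claim~\ref{side-claim}, the assumption on ropes holds whenever $\overline{mu}$ is a final part of an arc into $u$. Let us call a directed walk {\em convex} if all of its turns are left turns.

\begin{claim}\label{convex-claim}
The points of a convex walk are distinct and form a clique. So there are at most $\omega$ of them.
\end{claim}
\begin{proof}
Let $z\to m\to u$ be part of the walk. By Claim~\ref{short-claim}, $z\to u$ is an arc. It is higher than both $z\to m$ and $m\to u$, so the walk stays convex if $m$ is skipped. By repeating this step we find an arc from each point of the walk to each later one.
\end{proof}

For an arc $p\to q$, let $\ell(pq)$ be the largest number of arcs in a convex walk that ends with $p\to q$, and let $r(pq)$ be the largest number of arcs in one that begins with $p\to q$. Two properties are immediate.
\begin{enumerate}
\item[(L1)] If $p\to q'$ is higher than $p\to q$, then $\ell(pq')\ge\ell(pq)$. If $o'\to p$ is higher than $o\to p$, then $r(o'p)\ge r(op)$.
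\item[(L2)] If $o\to p\to q$ turns left, then $\ell(pq)>\ell(op)$ and $r(op)>r(pq)$.
\end{enumerate}

\begin{definition}
The {\em type} of a right turn $a\to v\to c$ is the pair $(i,j)=(\ell(vc),r(av))$.
\end{definition}

\begin{claim}\label{type-claim}
At most $\omega(\omega+1)/2$ types occur.
\end{claim}
\begin{proof}
It suffices to show $i+j\le\omega+1$. This is clear if $i=1$ or $j=1$. Otherwise there is a convex walk of $i-1$ arcs whose last arc $o\to v$ satisfies $\alpha_v(o)+\alpha_v(c)<\pi$, and one of $j-1$ arcs whose first arc $v\to q$ satisfies $\alpha_v(a)+\alpha_v(q)<\pi$. From $\alpha_v(a)+\alpha_v(c)>\pi$ we obtain $\alpha_v(o)+\alpha_v(q)<\pi$. So the two walks combine to a convex walk of $i+j-1$ points, and Claim~\ref{convex-claim} applies.
\end{proof}

We can now state the main step. Its proof is deferred to Section~\ref{turn-sec}; before that, we show how it implies Lemma~\ref{base-lem}.

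\begin{lemma}\label{turn-lem}
For each type $(i,j)$ one can select a set of arcs, and charge each of them to one of its endpoints, so that every right turn of type $(i,j)$ contains a selected arc, and no point is charged for more than $8(3\omega-5)$ arcs.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{base-lem}]
Let $F$ be the graph on $S$ that consists of the steep edges and of the arcs selected for all types. The number of edges charged to one point is at most
\[
 (\omega-1)+8(3\omega-5)\cdot\frac{\omega(\omega+1)}{2}\;<\;12\,\omega^3 .
\]
So every subgraph of $F$ has a vertex of degree less than $24\,\omega^3$, and $F$ can be colored greedily with $24\,\omega^3$ colors.

Within one color class, all edges of $G(P,S)$ are arcs, and there is no right turn. Hence every directed walk in the class is convex, and has at most $\omega$ points. We give each point, as a second color, the number of points of the longest walk in its class that ends there. This number increases along every arc of the class. The pairs of colors therefore form a proper coloring of $G(P,S)$.
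\end{proof}

\section{Right turns}\label{turn-sec}

It remains to prove Lemma~\ref{turn-lem}. If $u$ and $w$ were boundary points, an arc $u\to w$ would cut off a part of $P$ that could only be entered by crossing this arc. Since they are interior points, other arcs can pass behind them. The following lemma provides a substitute. We shall use it first, and prove it at the end of the section.

\begin{lemma}\label{gate-lem}
There is a linear order on $S$, and for each arc $u\to w$ a set of points of $S\setminus\{u,w\}$, said to be {\em sheltered} by this arc, such that the following holds.
\begin{enumerate}
\item[(i)] If $v\in S\setminus\{u,w\}$ and $\rho_v$ crosses $\overline{uw}$, then $v$ is sheltered.
\item[(ii)] Point $u$ precedes every sheltered point.
\item[(iii)] Let $y$ be sheltered, and let $z\in S\setminus\{u,w\}$ not be sheltered.

If $z\to y$ is an arc, then $z\to u$ is a higher arc, or $\overline{zy}$ crosses $\overline{uw}$ and $z\to w$ is a higher arc.

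If $y\to z$ is an arc, then $w\to z$ is a higher arc, or $\overline{yz}$ crosses $\overline{uw}$ and $u\to z$ is a higher arc.
\end{enumerate}
\end{lemma}

From now on, a type $(i,j)$ is fixed.

\begin{definition}
A point $p\in S$ {\em lights} a point $q\in S$ if $p\to q$ is an arc with $\ell(pq)\ge i$, or if $q\to p$ is an arc with $r(qp)\ge j$.
\end{definition}

By~(L1), there is a possibly empty or reflex wedge with apex $p$ such that, among the points joined to $p$ by an arc, exactly those in the wedge are lit by $p$. Observe that lighting need not be mutual.

We assign an integer {\em level} $d(p)$ to each $p\in S$, in rounds. The {\em root} of a round is the first point, in the order of Lemma~\ref{gate-lem}, that has no level yet. It receives a level larger than all levels used so far. From the root we run a breadth-first search through the points without a level, passing from each point to the points it lights. Each point found gets the level of its {\em parent} in the search, plus one. Clearly, the levels have these properties.
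\begin{enumerate}
\item[(D1)] If $p$ lights $q$, then $d(q)\le d(p)+1$.
\item[(D2)] If $u$ precedes a root $y$, then $d(u)<d(y)$.
\end{enumerate}

Now let $a\to v\to c$ be a right turn of type $(i,j)$. Let $X$ be the set of points that float on $a\to v$, on $v\to c$, or on the arc between $v$ and its parent, if $v$ has one. Claim~\ref{float-claim} gives
\begin{equation}\label{x-eq}
 |X|\le 3\omega-6 .
\end{equation}
We set these points aside, and define
\begin{align*}
 U&=\{u\in S\setminus X:\ u\to c \text{ is an arc higher than } v\to c,\ \ \ell(uc)\ge i\},\\
 W&=\{w\in S\setminus X:\ a\to w \text{ is an arc higher than } a\to v,\ \ r(aw)\ge j\};
\end{align*}
see Figure~\ref{turn-fig}.

\begin{figure}[hbtp]
\begin{center}
\begin{tikzpicture}[scale=0.85,>=stealth]
\fill[black!8] (-5.75,1.6)--(-3.5,2.4)--(3.5,2.4)--(5.75,1.6)--(4.75,-1.6)--(0.8,-1.6)--(0,-0.45)--(-0.8,-1.6)--(-4.75,-1.6)--cycle;
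\draw (1,4)--(6.25,3.2)--(4.75,-1.6)--(0.8,-1.6)--(0,-0.45)--(-0.8,-1.6)--(-4.75,-1.6)--(-6.25,3.2)--(-1,4);
\draw[ultra thick] (-1,4)--(1,4);
\node[above] at (0,4) {$B$};
\draw[dotted,thick] (0,0)--(0,4) (-3.5,2.4)--(1,4) (3.5,2.4)--(-1,4);
\draw[dashed,thick] (-5.75,1.6)--(-3.5,2.4) (3.5,2.4)--(5.75,1.6);
\draw[->,thick,shorten >=2pt] (-1.5,-0.6)--(0,0);
\draw[->,thick,shorten >=2pt] (0,0)--(1.5,-0.6);
\draw[->,shorten >=2pt] (-1.5,-0.6)--(3.5,2.4);
\draw[->,shorten >=2pt] (-3.5,2.4)--(1.5,-0.6);
\draw[->,thick,shorten >=2pt] (-3.5,2.4)--(3.5,2.4);
\foreach \x/\y in {-1.5/-0.6,0/0,1.5/-0.6,-3.5/2.4,3.5/2.4} \fill (\x,\y) circle (2pt);
\node[left] at (-1.5,-0.6) {$a$};
\node[right] at (1.5,-0.6) {$c$};
\node at (0,-0.25) {$v$};
\node[above] at (-3.5,2.4) {$u$};
\node[above] at (3.5,2.4) {$w$};
\node[left] at (-5.75,1.6) {$u^*$};
\node[right] at (5.75,1.6) {$w_*$};
\node[right] at (0,1.6) {$\rho_v$};
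\node at (-3.8,0) {$\Omega$};
\end{tikzpicture}
\caption{A right turn $a\to v\to c$, with $u\in U$ and $w\in W$. Ropes are dotted. The shaded set $\Omega$, defined in the proof of Lemma~\ref{gate-lem}, contains the points sheltered by $u\to w$.}
\label{turn-fig}
\end{center}
\end{figure}

\begin{claim}\label{cross-claim}
Let $u\in U$ and $w\in W$.
\begin{enumerate}
\item[(i)] Point $u$ is left of $\rho_v$, and $w$ is right of $\rho_v$. Both are left of $av$ and left of $vc$.
\item[(ii)] There is an arc $u\to w$, and it shelters $v$. The points $u$ and $w$ light each other.
\end{enumerate}
\end{claim}
\begin{proof}
For this proof, rotate the plane so that $\rho_v$ points straight up. Then $a$ is left and $c$ is right of the vertical line through $v$, and the line $av$ has larger slope than the line $vc$.

Point $u$ is left of $vc$ and left of $\rho_c$, but it does not float on $v\to c$. So it is left of $\rho_v$. There the line $vc$ runs above the line $av$, so that $u$ lies above both. The same reasoning applies to $w$, and~(i) follows.

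In particular, $\overline{aw}$ crosses the vertical line through $v$ at a point $m'$ above $v$. If $u$ were below the line $aw$, then by~(i) it would lie inside the triangle $(a,v,m')$. The interior of this triangle is right of $\rho_a$, because $v$ and $w$ are. So $u$ would float on $a\to v$. Hence $u$ is above the line $aw$, whereas $c$ is below it. Symmetrically, $w$ is above the line $uc$, whereas $a$ is below it. Thus, the arcs $u\to c$ and $a\to w$ cross at some point $m$.

By Claim~\ref{short-claim}, applied to $u-m-w$, there is an arc $u\to w$, which is higher than $u\to c$. It is also higher than $a\to w$, as $u$ is left of $aw$. Now~(L1) gives $\ell(uw)\ge i$ and $r(uw)\ge j$, so $u$ and $w$ light each other. Finally, by~(i), $\overline{uw}$ crosses the upward ray from $v$. It does so before the ray reaches $B$, that is, on $\rho_v$. So $v$ is sheltered, by Lemma~\ref{gate-lem}~(i).
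\end{proof}

\begin{claim}\label{level-claim}
For all $u\in U$ and $w\in W$ we have $d(u)<d(v)$ or $d(w)<d(v)$.
\end{claim}
\begin{proof}
Assume that $d(u),d(w)\ge d(v)$. Consider the chain of parents that leads from $v$ to a root. It contains neither $u$ nor $w$. By Lemma~\ref{gate-lem}~(ii) and~(D2), the root is not sheltered by $u\to w$. But $v$ is sheltered. So the chain contains a sheltered point $y$ whose parent $z$ is not sheltered. As $z$ lights $y$, we have $z\to y$ with $\ell(zy)\ge i$, or $y\to z$ with $r(yz)\ge j$. The rest of the argument is symmetric in these alternatives, and we assume the first.

\medskip\noindent{\bf Case 1: $y\ne v$.}
By Lemma~\ref{gate-lem}~(iii) and~(L1), $z$ lights $u$ or $w$. By~(D1), this point has level at most $d(z)+1=d(y)<d(v)$, a contradiction.

\medskip\noindent{\bf Case 2: $y=v$.}
Since $\ell(zv)\ge i=\ell(vc)$, the path $z\to v\to c$ turns right, by~(L2). So $z$ is right of $vc$. Both $u$ and $w$ are left of $vc$, and therefore $\overline{zv}$ does not cross $\overline{uw}$. By Lemma~\ref{gate-lem}~(iii), $z\to u$ is an arc higher than $z\to v$. This means that $u$ is right of $\rho_z$ and left of $zv$. By Claim~\ref{cross-claim}, it is also left of $\rho_v$. So $u$ floats on the arc between $v$ and its parent, contradicting $u\notin X$.
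\end{proof}

\begin{proof}[Proof of Lemma~\ref{turn-lem}]
By Claim~\ref{level-claim}, each right turn $a\to v\to c$ of type $(i,j)$ satisfies at least one of the following.
\begin{enumerate}
\item[(A)] $W$ is empty, or $U$ is not empty and $d(w)<d(v)$ holds for all $w\in W$.
\item[(C)] $U$ is empty, or $W$ is not empty and $d(u)<d(v)$ holds for all $u\in U$.
\end{enumerate}
If~(A) holds, we select $a\to v$ and charge it to $a$. Otherwise we select $v\to c$ and charge it to $c$.

Fix a point $a$, and let $A$ be the set of all $v$ for which $a\to v$ is charged to $a$. For each $v\in A$, choose a right turn that caused this charge, and denote its sets by $X_v,U_v,W_v$. All $v'\in A$ satisfy $r(av')=j$. So, for $v,v'\in A$,
\begin{equation}\label{high-eq}
 a\to v' \text{ is higher than } a\to v \quad\Longrightarrow\quad v'\in X_v\cup W_v .
\end{equation}

First, $A$ contains at most $3\omega-5$ points of any one level. Indeed, let $v$ be the one among them whose arc $a\to v$ is lowest. By~(A), none of the others belongs to $W_v$. So they lie in $X_v$ by~(\ref{high-eq}), and~(\ref{x-eq}) applies.

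Now let $v$ be the point with the lowest arc in all of $A$. By~(\ref{high-eq}) and~(\ref{x-eq}), at most $3\omega-5$ points of $A$ lie outside $W_v$. If $W_v$ is not empty, then~(A) provides a point $u\in U_v$. By Claim~\ref{cross-claim}~(ii) and~(D1), every point of $W_v$ has one of the three levels $d(u)-1$, $d(u)$, $d(u)+1$. Altogether, $|A|\le4(3\omega-5)$.

The same argument shows that each point is charged for at most $4(3\omega-5)$ incoming arcs.
\end{proof}

We still have to construct the sheltered sets. To this end we extend the arc $u\to w$ to the boundary along two extreme ropes.

\begin{proof}[Proof of Lemma~\ref{gate-lem}]
For $p\in S$, extend the rightmost rope of $p$ backwards, beyond $p$, until it first hits the boundary of $P$, at a point $p^*$. In the same way, the leftmost rope defines a point $p_*$. Neither point lies on $B$, and by (GP) neither is a vertex. We observe that
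\begin{equation}\label{tail-eq}
 \text{no point of } \overline{p^*p} \text{ has a rope leaving to the right of } p^*p .
\end{equation}
For if $m$ had such a rope, then the triangle $T(m)$ would contain both $p$ and the upper end of this rope. So $p$ would have a rope to the right of its rightmost one. Symmetrically, no point of $\overline{p_*p}$ has a rope leaving to the left of $p_*p$.

We walk counterclockwise around $P$, starting from $B$, and order the points $p\in S$ as the points $p^*$ are encountered. Ties are broken arbitrarily.

Given an arc $u\to w$, let $\gamma$ be the directed path $u^*-u-w-w_*$. Its first and last segment lie right of $uw$, apart from $u$ and $w$, by Claim~\ref{side-claim}. They are disjoint, because a common point would have a rope through $w$, in violation of~(\ref{tail-eq}) for $p=u$. So $\gamma$ is a simple path that meets the boundary only in its endpoints, and $P\setminus\gamma$ consists of a left and a right component. The rope $\rho_u$ starts into the left component and does not meet $\gamma$ again, so this component contains $B$. Let $\Omega$ be the right component. We call the points of $S\cap\Omega$ sheltered. Note that $u$ and $w$ are the only points of $S$ on $\gamma$.

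By Claim~\ref{side-claim}, by~(\ref{tail-eq}), and by its symmetric version, no rope of a point of $\gamma$ starts into $\Omega$. So a rope can never enter $\Omega$. In other words,
\begin{equation}\label{rope-eq}
 \text{if a rope of } z \text{ meets } \Omega, \text{ then } z\in\Omega .
\end{equation}

A rope that crosses $\overline{uw}$ meets $\Omega$, and~(i) follows. If $y$ is sheltered, then the rope of $y^*$ through $y$ meets $\Omega$, so $y^*\in\Omega$ by~(\ref{rope-eq}). The boundary points of $P$ that belong to $\Omega$ form the open counterclockwise path from $u^*$ to $w_*$, which avoids $B$. Hence $u^*$ is encountered before $y^*$, and this proves~(ii).

For~(iii), let $z\to y$ be an arc; the other statement is symmetric. On its way from $z$ to $y$, the arc crosses $\gamma$ from left to right. By (GP), this happens at a relatively interior point $m$ of one of the three segments of $\gamma$. At $m$, the path $\gamma$ points to the left of $zy$.

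If $m\in\overline{u^*u}$, then $u$ is left of $zy$. By~(\ref{tail-eq}) we can apply Claim~\ref{short-claim} to $z-m-u$, so $z\to u$ is an arc higher than $z\to y$.

If $m\in\overline{uw}$, then $w$ is left of $zy$. We apply Claim~\ref{short-claim} to $z-m-w$, and find that $z\to w$ is an arc higher than $z\to y$.

If $m\in\overline{ww_*}$, then the rope of $m$ through $w$ runs against the direction of $\gamma$. So it leaves to the right of $zy$, which Claim~\ref{side-claim} forbids.
\end{proof}

With this, Lemma~\ref{base-lem} and Theorem~\ref{main-theo} are established.

\section{Holes and obstacles}\label{holes-sec}

\begin{proof}[Proof of Theorem~\ref{holes-theo}]
Let $S$ lie in a polygon $P$ with $h$ holes. Through the interior of each hole we draw a vertical line that avoids $S$ and all vertices. These lines cut the plane into at most $h+1$ closed slabs. As no slab contains an entire hole, every component of the intersection of $P$ with a slab is a simple polygon. Two points of one slab see each other in $P$ if and only if they lie in the same component and see each other there. So we can apply Theorem~\ref{main-theo} to each component, using one palette per slab.

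Given a representation with $h$ obstacles, we enlarge the obstacles slightly and bring them into general position, so that each blocked segment passes through the interior of an obstacle, and the other segments remain free. Removing the interiors of the obstacles from a large box leaves disjoint polygons, each with at most $h$ holes. The graph is the disjoint union of the visibility graphs in these polygons, and the first part applies.
\end{proof}

No bound of the form $f(\omega)\,(h+1)^{1-\delta}$, with a fixed $\delta>0$, holds for graphs of obstacle number $h$. To see this, choose $0<\epsilon<\delta$. By the probabilistic lower bounds on Ramsey numbers~\cite{spencer}, there is a constant $\omega$ such that, for arbitrarily large $n$, some graph on $n$ vertices has clique number at most $\omega$ and no independent set of more than $n^\epsilon$ vertices. Its chromatic number is at least $n^{1-\epsilon}$. On the other hand, every graph on $n$ vertices has obstacle number $O(n\log n)$, by Balko et al.~\cite{bcv}.

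\section{Conclusions}

We have shown that the chromatic number of a visibility graph in a simple polygon is polynomially bounded by its clique number, wherever the points are placed. The order along the boundary, on which the earlier results depend, is replaced by encircling arguments with ropes.

We do not know if the exponent~4 is best possible. One factor of $\omega$ in our bound is due to the floating points that are set aside in~(\ref{x-eq}), and it would be interesting to learn whether interior points can really force more colors, asymptotically, than boundary points. Another question is how the chromatic number grows with $h$ for a fixed clique number, in particular for triangle-free graphs.

\end{document}
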